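\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hT}{\widehat T}
\newcommand{\dP}{\,\mathsf P(d\lambda)}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{On the Completely Bounded Norms\\ of Bosonic Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The norm of the Choi-Jamiolkowski (CJ) operator of a channel is its completely
bounded norm from the trace class to the bounded operators. We consider this
norm between arbitrary Schatten classes $\mathfrak T_p,\mathfrak T_q$. In
Sec.~3 we determine when it is finite, for every Bosonic Gaussian channel and
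all $p,q$. We give its exact value for all $p<q$ when the input and the output
have equally many modes, and without this restriction when $p=1$. The value is
an integral of the dilogarithm; for quantum-limited attenuators and amplifiers
it is expressed by the volume of an ideal hyperbolic tetrahedron. The proof,
in Sec.~4--6, reduces the second variation at almost optimal inputs to a scalar
boundary value problem.
\end{abstract}

\section{Introduction}

Holevo \cite{H} showed that the CJ form $\Omega_\Phi$ of a Gaussian channel
is a bounded operator exactly when the noise matrix is nondegenerate, and
computed $\|\Omega_\Phi\|$. This number is the corner $p=1$, $q=\infty$ of the
family of completely bounded norms $\|\Phi\|_{p,q}$ studied in \cite{P,DJKR}.
In this paper we extend both results to the family: the criterion to all
channels and exponents (Proposition~\ref{crit}), and the value to all $p<q$ for
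channels with equally many input and output modes (Proposition~\ref{main}).
If $p>1$ and the output has more modes than the input, we prove the criterion
but do not find the value.

The diagonal $p=q$, where the completely bounded and the ordinary norms agree,
is known \cite{FL,H2}, and the edges $p=1$ and $q=\infty$ are elementary. To
our knowledge no value was known for $1<p<q<\infty$, even in one mode. Other
sharp results concern norms without a reference system: the $p\to q$ norms of
one-mode quantum-limited channels \cite{DTG}, the $1\to q$ norms of all Gaussian
channels \cite{GA}, hypercontractivity of the Ornstein-Uhlenbeck semigroup
\cite{BM}, and Young's inequality for the beam splitter \cite{QX}. A reference
system changes the constants, even for the classical heat kernel (see the
Example in Sec.~3).

In Sec.~2 we adapt the transference principle known for $p=q$ on quantum tori
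\cite{CXY,R}. In Sec.~3 we state the results and reduce them to one mode. In
Sec.~4 we test almost optimal inputs by coupling them to a thermal system. The
idea of mixing a maximizer with a Gaussian is Lieb's \cite{L}, and a second
order version for bosonic systems appears in \cite{QX}; here the added system
joins the reference and has arbitrary temperature. In Sec.~5 we show that the
resulting inequalities determine a family of Fisher informations of the output.
In Sec.~6 we pass from these to the conditional entropy by the heat flow method
of \cite{KS,DT}. The conditional entropy controls the derivative of the norm in
$1/q$, as in \cite{DJKR,BK}, and this finishes the proof.

\section{Completely bounded norms}

Throughout, $p'$ is the exponent conjugate to $p$, and
\[
\theta=1/p,\qquad \eta=1/q,\qquad \eps=\theta-\eta,\qquad \kappa=\theta+\eta-1 .
\]
Let $\mathcal A$ be a type I von Neumann algebra with trace $\tr$. For
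$\mathcal A=\mathfrak B(\mathcal H)$ the space $L_p(\mathcal A)$ is the Schatten
class $\mathfrak T_p$. A \textit{reference system} $R$ is a matrix algebra
$M_n$. Maps are extended to $M_n\otimes L_p(\mathcal A)$ without change of
notation, and $a\in M_n$ is identified with $a\otimes1$.

\begin{definition}
For $X\in M_n\otimes L_p(\mathcal A)$ put
\[
\|X\|_{(\infty,p)}=\sup\{\|a_1Xa_2\|_p:\ a_i\in M_n,\ \|a_i\|_{2p}\le1\}.
\]
The completely bounded norm of a map $\Phi$ from $L_p$ to $L_q$ is
$\|\Phi\|_{p,q}=\sup_{n,X}\|\Phi X\|_{(\infty,q)}/\|X\|_{(\infty,p)}$.
\end{definition}

For a channel, $\|\Phi\|_{1,\infty}=\|\Omega_\Phi\|$. We use the following
facts from \cite{P,DJKR}.

(a) The norms $\|\cdot\|_{(\infty,p)}$ form a complex interpolation scale, so
$\log\|\Phi\|_{p,q}$ is convex in $(\theta,\eta)$. One has
$\|\Phi^*\|_{q',p'}=\|\Phi\|_{p,q}$. On a commutative $L_1$, and for completely
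positive maps with $p=q$, the completely bounded norm equals the ordinary one.

(b) $\|X\|_p=\inf\{\|a_1\|_{2p}\|X_0\|_{(\infty,p)}\|a_2\|_{2p}:X=a_1X_0a_2\}$,
and for $p<q$
\[
\|\Phi\|_{p,q}=\sup_{n,\ \|X\|_p\le1}\ \inf\{\|a_1\|_{2/\eps}\|Z\|_q
\|a_2\|_{2/\eps}:\ \Phi X=a_1Za_2\}.
\]

(c) For completely positive maps and $1<p<q<\infty$ the norm is multiplicative
under tensor products. This is proved in \cite{DJKR} for matrix algebras. It
passes to our algebras by finite-dimensional compressions and conditional
expectations, which converge strongly in $L_p$ and $L_q$.

For a real skew-symmetric matrix $\Theta$ on $Z=\mathbb R^{2s}$ let
$\mathcal A_\Theta$ be generated by the regular representation of the relations
$W_\Theta(z)W_\Theta(z')=e^{iz^t\Theta z'/2}W_\Theta(z+z')$. For a Schwartz
function $g$ put
\[
W_\Theta[g]=(2\pi)^{-s}\int g(z)W_\Theta(-z)\,d^{2s}z,\qquad \tr W_\Theta[g]=g(0).
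\]
These \textit{Schwartz elements} are dense in $L_p$ for $p<\infty$, and norms of
maps are computed on them. For the standard symplectic matrix $\Delta$ we get
$\mathfrak B(\mathcal H)$ with its usual trace, $g$ being the characteristic
function. For $\Theta=0$ we get $L_\infty(\mathbb R^{2s})$.

Given $\Theta,\Theta'$, choose a Weyl system $W$ in a Fock space $\mathcal H$ and
a linear map $L$ with $L^t\Delta L=\Theta-\Theta'$. The operators
$W(Lz)\otimes W_{\Theta'}(z)$ form a multiple of the regular representation for
$\Theta$. They define a normal homomorphism
$\iota:\mathcal A_\Theta\to\mathfrak B(\mathcal H)\otimes\mathcal A_{\Theta'}$
with $(\mathrm{Id}\otimes\tr)\,\iota(x)=(\tr x)I$.

\begin{lemma}\label{iso}
$\|\iota X\|_{(\infty,p)}=\|X\|_{(\infty,p)}$ for Schwartz $X$. On the left
$\mathcal H$ is part of the reference, and $a_1,a_2$ are supported by finitely
many Fock vectors.
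\end{lemma}

\textit{Proof.} The inequality $\le$ is clear for $p=\infty$. For $p=1$ put
$\tilde a_1=(\Tr_{\mathcal H}a_1^*a_1)^{1/2}$ and
$\tilde a_2=(\Tr_{\mathcal H}a_2a_2^*)^{1/2}$; we may assume them invertible.
Write $\tilde a_1X\tilde a_2=X_1X_2$ with
$\|X_i\|_2^2=\|\tilde a_1X\tilde a_2\|_1$. Then
\[
a_1(\iota X)a_2=(a_1\tilde a_1^{-1}\iota X_1)\,(\iota X_2\,\tilde a_2^{-1}a_2),
\]
and the two factors have $L_2$ norms $\|X_1\|_2$ and $\|X_2\|_2$. This proves
$\le$ for $p=1$, and interpolation gives it for all $p$.

Conversely, let $Y$ be Schwartz and let $e$ be a state supported by finitely many
Fock vectors. By (b) and the first part, $e^{1/2p'}(\iota Y)e^{1/2p'}$ has $L_{p'}$
norm at most $\|Y\|_{p'}$. For $a_i\in M_n$, pair it with
$(a_1\otimes e^{1/2p})(\iota X)(a_2\otimes e^{1/2p})$. The result is the
Plancherel integral for the trace of $Ya_1Xa_2$, with the additional factor
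$\Tr e^{1/2}W(Lz)e^{1/2}W(-Lz)$. This factor is bounded by 1 and tends to 1
pointwise along suitably truncated thermal states of growing temperature.
Dominated convergence gives $\ge$. $\square$

\section{Bosonic Gaussian channels}

We follow the notation of \cite{H}. Let $\dim Z_A=2s_A>0$, $\dim Z_B=2s$, and
\[
\Phi^*(W_B(z))=W_A(Kz)\,e^{-z^t\mu z/2},\qquad \mu\ge\pm\tfrac i2\Delta_K,\qquad
\Delta_K=\Delta_B-K^t\Delta_AK .
\]
If $\mu z=0$ then $\Delta_Kz=0$, so that $\ker\mu\cap\ker K=0$.

More generally, take any data $(K,\mu,D)$ with $D$ skew-symmetric,
$\mu\ge\pm\frac i2D$ and $\ker\mu\cap\ker K=0$. For every $\Theta$ on $Z_A$ the
formula
\[
M_\Theta:\ W_\Theta[g]\ \mapsto\ W_{K^t\Theta K+D}\bigl[e^{-z^t\mu z/2}g(Kz)\bigr]
\]
defines a completely positive trace-preserving map. The channel $\Phi$
corresponds to $D=\Delta_K$, $\Theta=\Delta_A$.

\begin{lemma}\label{transf}
$\|M_\Theta\|_{p,q}$ does not depend on $\Theta$.
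\end{lemma}

\textit{Proof.} Construct $\iota_A$ at the input from $L$, and $\iota_B$ at the
output from $LK$. Comparison of characteristic functions gives
$\iota_BM_\Theta=(\mathrm{Id}\otimes M_{\Theta'})\iota_A$. Lemma~\ref{iso} then
yields $\|M_\Theta\|_{p,q}\le\|M_{\Theta'}\|_{p,q}$, and the roles of
$\Theta,\Theta'$ can be exchanged. $\square$

Thus we may take the input classical, $\Theta=0$. If $\mu$ is nondegenerate,
$M_0X$ is the integral of $X(y)$ against translates of the noise state
$\rho_K=W_D[e^{-z^t\mu z/2}]$. By (a),
\begin{equation}\label{p1}
\|M_\Theta\|_{1,q}=\|\rho_K\|_q .
\end{equation}

\begin{proposition}\label{crit}
Let $1\le p,q\le\infty$. The norm $\|\Phi\|_{p,q}$ is finite if and only if the
following three conditions hold: $p\le q$; $K$ maps onto $Z_A$ in case $p>1$;
$\mu$ is nondegenerate in case $p<q$.
\end{proposition}

\textit{Proof.} In any $\mathcal A_\Theta$, a Gaussian state $\rho$ with
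covariance $\Sigma>0$ satisfies $\|\rho\|_\infty\le(\det\Sigma)^{-1/2}$ and
$\|\rho\|_2^2=(\det2\Sigma)^{-1/2}$. By H\"older's inequality,
$\|\rho\|_q$ is comparable with $(\det\Sigma)^{-1/2q'}$. Testing $M_0$ on
Gaussians gives
\[
\|\Phi\|_{p,q}\ge c\,(\det\Sigma)^{1/2p'}\det(K^t\Sigma K+\mu)^{-1/2q'}
\quad\text{for all }\Sigma>0 .
\]
The right side is unbounded in each excluded case. If $p>q$, take $\Sigma=xI$,
$x\to\infty$. If $K^tv=0$ with $v\ne0$ and $p>1$, take $\Sigma=I+xvv^t$,
$x\to\infty$. If $\mu z=0$ with $z\neq0$ and $p<q$, let the eigenvalue of $\Sigma$
in the direction $Kz$ tend to zero.

Conversely, $\|\Phi\|_{1,1}=1$, and $\|\Phi\|_{1,\infty}<\infty$ for
nondegenerate $\mu$ by (\ref{p1}). The functions $e^{-|y|^2/2x}$ increase to 1 as
$x\to\infty$, and their images under $M_0$ have operator norm at most
$x^{s_A}\det(xK^tK+\mu)^{-1/2}$. If $K$ is onto, this is bounded, so
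$\|\Phi\|_{\infty,\infty}<\infty$. Interpolation completes the proof. $\square$

Let $\mathcal L(x)=-\int_0^x\log|2\sin t|\,dt$ be the Lobachevsky function,
$\mathrm{Li}_2$ the dilogarithm, and $\mathsf P(d\lambda)=(1+\lambda)^{-2}d\lambda$
a probability measure on $(0,\infty)$. The number
\[
\mathrm{Vol}=\mathcal L(\pi/p')+\mathcal L(\pi/q)+\mathcal L(\pi\eps)
\]
is the volume of the ideal hyperbolic tetrahedron with these dihedral angles
\cite{M}. For $\alpha>0$ and $0\le\beta\le\alpha$ put
\begin{equation}\label{ell}
\ell(\alpha,\beta)=-\eps\log\alpha-\frac{\mathrm{Vol}}\pi+\frac1\pi\int
\im\mathrm{Li}_2\Bigl(-\frac\beta\alpha\lambda^{\kappa}e^{i\pi\eps}\Bigr)\dP .
\end{equation}

\begin{proposition}\label{main}
Let $1\le p<q\le\infty$, let $\mu$ be nondegenerate, and let $\pm i\delta_j$,
$0\le\delta_j\le1$, $j=1,\dots,s$, be the eigenvalues of $(2\mu)^{-1}\Delta_K$.
If $K$ is invertible, then
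\begin{equation}\label{value}
\|\Phi\|_{p,q}=|\det K|^{-1/p'}\,(\det2\mu)^{-\eps/2}\,
\prod_{j=1}^s\exp\ell\Bigl(\frac{1+\delta_j}2,\frac{1-\delta_j}2\Bigr).
\end{equation}
For $p=1$ this holds for arbitrary $K$, with the first factor omitted.
\end{proposition}

For $p=1$, $q=\infty$ we have $\ell=-\log\alpha$, and (\ref{value}) is the value
of $\|\Omega_\Phi\|$ found in \cite{H}. Together with Proposition~\ref{crit} and
the known value $|\det K|^{-1/p'}$ for $p=q$ \cite{FL,H2}, the formula gives all
the norms of all Gaussian channels with $s\le s_A$.

\textbf{Example.} For the one-mode channel
$\Phi^*(W(z))=W(kz)e^{-m|z|^2/2}$, $k,m>0$,
\[
\|\Phi\|_{p,q}=k^{-2/p'}\exp\ell\bigl(m+\tfrac12|k^2-1|,\ m-\tfrac12|k^2-1|\bigr).
\]
In the quantum-limited case $m=\frac12|k^2-1|$ this is
$k^{-2/p'}|k^2-1|^{-\eps}e^{-\mathrm{Vol}/\pi}$. For additive noise, $k=1$, and
$q=p'$, differentiation of (\ref{ell}) in $\eps$ gives
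\[
\|\Phi\|_{p,p'}=m^{-\eps}\exp\int_0^\eps\log\tan\frac{\pi x}2\,dx .
\]
In particular $\|\Phi\|_{4/3,4}=e^{-2\mathsf G/\pi}m^{-1/2}\approx0.558\,m^{-1/2}$,
where $\mathsf G$ is Catalan's constant. By Lemma~\ref{transf} this is also the
completely bounded norm of the heat kernel on the plane. The ordinary norm of
that kernel is attained on Gaussians \cite{L} and equals
$(2/3)^{3/2}m^{-1/2}\approx0.544\,m^{-1/2}$.

\medskip
We shall often use the following form of Cauchy's formula. Let $\phi$ be
holomorphic in $\Pi=\mathbb C\setminus(-\infty,0]$, real on $(0,\infty)$,
continuous up to both sides of the cut away from 0, and
$O(|\zeta|^x+|\zeta|^{-x})$ for some $0<x<1$. Write
$\phi_+(\lambda)=\phi(-\lambda+i0)$. Then
\begin{equation}\label{cauchy}
\begin{split}
\phi(\zeta)-\phi(1)&=\frac1\pi\int_0^\infty\im\phi_+(\lambda)
\Bigl(\frac1{\lambda+1}-\frac1{\lambda+\zeta}\Bigr)d\lambda,\\
\phi'(1)&=\frac1\pi\int\im\phi_+\dP .
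\end{split}
\end{equation}

\textit{Proof of Proposition \ref{main}: reduction to one mode.} Take
$\Theta=0$. For invertible $K$ the substitution $g\mapsto g\circ K$ multiplies
$L_p$ norms by $|\det K|^{-1/p'}$, and for $p=1$ the norm (\ref{p1}) does not
involve $K$. So we may replace $K$ by $I$, keeping $\mu$ and $D=\Delta_K$. The
adjoint map then has the same form with $-D$ in place of $D$. Hence
$\|M_\Theta\|_{p,\infty}=\|\rho_K\|_{p'}$.

A change of variables $z=Sz'$ replaces $(\mu,D)$ by $(S^t\mu S,S^tDS)$ and
multiplies both traces by $|\det S|$. The old norm is therefore $|\det S|^\eps$
times the new one. Choose $S$ with $S^t\mu S=I/2$ and
$S^tDS=\bigoplus_j\delta_j\Delta$. The map becomes a tensor product of one-mode
maps $M_{\alpha,\beta}$ with
\[
\mu=\tfrac12(\alpha+\beta)I,\qquad D=(\alpha-\beta)\Delta .
\]
The norm is multiplicative, by (c) or by the formulas for $p=1$ and $q=\infty$.
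It remains to show that $\Lambda(\alpha,\beta)=\|M_{\alpha,\beta}\|_{p,q}$
equals $e^{\ell(\alpha,\beta)}$.

Both quantities are homogeneous of degree $-\eps$ in $(\alpha,\beta)$. We have
$M_{\alpha',\beta'}M_{\alpha,\beta}=M_{\alpha+\alpha',\beta+\beta'}$ for
$\alpha',\beta'\ge0$. The map $M_{\alpha',\beta'}$ is unital and
trace-preserving, hence a complete contraction on $L_q$. So $\Lambda$ is
nonincreasing in both arguments, and the case $\alpha=\beta$ follows from the
case $\alpha>\beta$. The case $\beta=0$ follows from monotonicity and the strong
convergence $M_{\alpha+\beta,\beta}\to M_{\alpha,0}$ as $\beta\to0$. From now on
\[
\beta>0,\qquad\alpha=\beta+1,\qquad\gamma=\beta/\alpha .
\]
The noise is then the thermal state $\tau=(1-\gamma)\gamma^{b^\dagger b}$, where
$b$ is the annihilation operator of the output mode $B$.

\textbf{Case 1: $q=\infty$ or $p=1$.} Formula (\ref{ell}) is invariant under
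$(p,q)\mapsto(q',p')$, so let $q=\infty$; the case $p=1$, $q=\infty$ is
immediate. We must check that $e^\ell=\|\tau\|_{p'}$. Here $\mathrm{Vol}=0$, so
this amounts to
\[
\frac1\pi\int\im\mathrm{Li}_2(-\gamma\lambda^{\theta-1}e^{i\pi\theta})\dP
=(1-\theta)\log\frac{1-\gamma}{1-\gamma^{p'}} .
\]
Both sides vanish at $\gamma=0$. The function
$\phi(\zeta)=\log[(1-\gamma\zeta^{\theta-1})\zeta/(\zeta-\gamma^{p'})]$ is
holomorphic in $\Pi$, and
$\im\phi_+=\arg(1+\gamma\lambda^{\theta-1}e^{i\pi\theta})$. By (\ref{cauchy}),
the derivative $\gamma\,\partial_\gamma$ of the left side is
\[
-\phi'(1)=\frac{\gamma^{p'}}{1-\gamma^{p'}}-\frac{(1-\theta)\gamma}{1-\gamma},
\]
which is also that of the right side.

\textbf{Case 2: $1<p<q<\infty$.} This case occupies the rest of the paper.

\section{Almost optimal inputs}

Let $\tau_y$ be $\tau$ displaced by $y\in\mathbb C$. All integrals over
$\mathbb C$ are with respect to $d^2y/\pi$. For $\Theta=0$ our map is
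$TV=\int V(y)\otimes\tau_y$. We fix $p$ and write
$\Lambda(\eta)=\|T\|_{p,1/\eta}$. Interpolation between the three corners gives
$\Lambda(\eta)\le1$ for $0\le\eta\le\theta$.

Put $\partial=\partial/\partial\bar y$ and $\bar\partial=\partial/\partial y$. From
$\partial\tau_y=-[b,\tau_y]$ and $\alpha(b-y)\tau_y=\beta\tau_y(b-y)$ we obtain
\begin{equation}\label{ibp}
\begin{aligned}
T(\partial V)&=[b,TV],& T(yV)&=\alpha\,b\,(TV)-\beta\,(TV)\,b,\\
T(\bar\partial V)&=[TV,b^\dagger],& T(\bar yV)&=\alpha\,(TV)\,b^\dagger-\beta\,b^\dagger(TV).
\end{aligned}
\end{equation}

A \textit{density} is a positive $M_n$-valued function $\rho$ such that
$\sigma=\int\rho$ is invertible and has trace 1. It is \textit{regular} if, for
some $k,c>0$, we have $\rho(y)\ge ce^{-k|y|}I$ and $\rho$ and all its derivatives
are $O(e^{-k|y|})$. With a density we associate
\begin{gather*}
X=\rho^\theta,\qquad G(\rho)=\|\sigma^{-\eps/2}(TX)\sigma^{-\eps/2}\|_q,\qquad
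\hT=G(\rho)^{-1}\sigma^{-\eps/2}T(\cdot)\sigma^{-\eps/2},\\
\omega=(\hT X)^q,\qquad Y=\omega^{1-\eta}.
\end{gather*}
For regular $\rho$, $\omega$ is a faithful state of $RB$. Since
$\omega\le\hT X$, all moments of $b^\dagger b$ in this state are finite. Let
$S(B|R)_\omega=S(\omega)-S(\omega_R)$ be its conditional entropy.

\begin{lemma}\label{var}
$\Lambda(\eta)$ is the supremum of $G$ over regular densities. For such a
density and $0\le x<\eps$,
\begin{equation}\label{subgr}
\log\Lambda(\eta+x)\ge\log G(\rho)+x\,S(B|R)_\omega .
\end{equation}
\end{lemma}

\textit{Proof.} Let $\|V\|_p=1$, $\rho_1=|V^*|^p$ and $\rho_2=|V|^p$; by
approximation we may assume that these are densities. Complete positivity gives
$TV=(T\rho_1^\theta)^{1/2}C(T\rho_2^\theta)^{1/2}$ with $\|C\|\le1$. Taking
$a_i=\sigma_i^{\eps/2}$ in (b) shows that $\Lambda(\eta)\le\sup G$. The
functional $G$ is continuous in $L_1$. Every density is approximated by regular
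ones if we cut it off and convolve it with a narrow kernel proportional to
$\exp(-\sqrt{1+k^2|y|^2})$.

For states $e_1,e_2$ of $R$, the function
$e_1^{\zeta/2}\sigma^{-\zeta/2}\rho^\zeta\sigma^{-\zeta/2}e_2^{\zeta/2}$ has norm
at most 1 in $L_\infty$ for $\re\zeta=0$, and in $L_1$ for $\re\zeta=1$. The three
lines theorem gives
$\|\sigma^{-\theta/2}X\sigma^{-\theta/2}\|_{(\infty,p)}\le1$. Apply $T$ and
use $a_1=a_2^*=\omega_R^{x/2}\sigma^{\eta/2}$ in the definition of the output
norm. This yields
\[
\Lambda(\eta+x)\ge G(\rho)\,\|\omega_R^{x/2}\omega^\eta\omega_R^{x/2}\|_{1/(\eta+x)} .
\]
By the three lines theorem again, the logarithm of the last norm is convex in
$x$. At $x=0$ it vanishes and has derivative $S(\omega)-S(\omega_R)$. This proves
(\ref{subgr}); the case $x=0$ gives $\sup G\le\Lambda(\eta)$. $\square$

Let $\rho$ be regular. Matrix elements on $RB$ will refer to an eigenbasis of
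$\omega$, with eigenvalues $\omega_i$. Put $r=r_{ij}=\omega_j/\omega_i$ and
\[
h(\zeta)=\frac{1-\zeta^\eta}{1-\zeta},\qquad
\tilde h(\zeta)=\frac{1-\zeta^{1-\eta}}{1-\zeta}.
\]
For $\lambda>0$ define $U=U_\lambda(y)$ by $\rho U+\lambda U\rho=\partial\rho$.
Regularity gives $\sup_y\|U_\lambda(y)\|=O((1+\lambda)^{-1})$. Let
\begin{gather*}
I_1=\Tr Y\hT(UXU^*),\qquad I_2=\Tr Y\hT(U^*XU),\\
s_1=\lambda^\theta\sin\pi\theta,\qquad s_2=\lambda^{1-\theta}\sin\pi\theta .
\end{gather*}
In an eigenbasis of $\rho(y)$, with eigenvalues $\rho_k$, define
\[
F(\zeta)_{kl}=\frac{\rho_k^\theta-(\zeta\rho_l)^\theta}{\rho_k-\zeta\rho_l}\,
(\partial\rho)_{kl},\qquad\zeta\in\Pi .
\]
Then $F(1)=\partial X$, and $F(\zeta)=XU-\zeta^\theta UX$ at
$\zeta=-\lambda\pm i0$. The functions
$f(\zeta)=f_{ij}(\zeta)=\omega_i^{-\eta}(\hT F(\zeta))_{ij}$ are bounded and
holomorphic in $\Pi$. For $c>0$ put
\begin{equation}\label{hess}
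\begin{split}
\Gamma(c)&=\sum_{ij}\omega_i\,c^{-\eps}\frac{\tilde h(cr)}{h(cr)}|f(c)|^2,\\
H(c)&=\Gamma(c)-\frac1\pi\int_0^\infty\frac{s_1I_1+s_2I_2}{\lambda+c}\,d\lambda .
\end{split}
\end{equation}
For $0<c_1<1<c_2$ let $m_k=c_k/|c_k-1|$ and
\[
Q(c_1,c_2)=\sum_{k=1}^2m_k\,(H(c_k)-H(1)).
\]
Finally, let $\rho^{[x]}(y)=e^{2x}\rho(e^xy)$ and
$\mathcal D=\frac12\frac d{dx}\log G(\rho^{[x]})\big|_{x=0}$.

\begin{lemma}\label{seq}
There is a sequence of regular densities along which $G\to\Lambda(\eta)$,
$\mathcal D\to0$, and $\limsup Q(c_1,c_2)\le0$ for all rational $0<c_1<1<c_2$.
\end{lemma}

\textit{Proof.} Let $\mathcal C_M$ consist of the regular densities, with
arbitrary $n$, such that $\pm\partial_e^m\rho\le M\rho$ for $m=1,2,3$ and all real
unit directions $e$. Every regular density lies in some $\mathcal C_M$.

\textit{1) The perturbation.} Let $\nu=\mathrm{diag}(\nu_k)$ be a state of finite
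rank. Let $N$ be a normal operator with $N_{kl}N_{lk}=0$ for all $k,l$, such that
$|N|$ has all exponential moments in $\nu$. With $\mathsf E$ the spectral measure
of $N^*$, put
\[
\rho_t(y)=\int\rho(y-tv)\otimes\nu^{1/2}\mathsf E(dv)\nu^{1/2}.
\]
We adjoin the range of $\nu$ to the reference. If $\rho\in\mathcal C_M$, then
$\rho_t\in\mathcal C_M$, and $\int\rho_t=\sigma\otimes\nu$.

\textit{2) The remainder is uniform.} Call a family of positive operators $A_t$,
$|t|\le1$, \textit{tame} if $\pm\partial_t^mA_t\le CA_t$ for $m\le3$, with $C$
depending only on $M,\nu,N$ and the fixed exponents. Since
$e^{-M|v|}\rho(y)\le\rho(y-v)\le e^{M|v|}\rho(y)$, the family $\rho_t(y)$ is tame.

Powers $A_t^x$, $0<x<1$, of a tame family are tame. To see this, write
$\mathcal R=(\lambda+A)^{-1}$ and use
\begin{equation}\label{power}
A^x=\frac{\sin\pi x}\pi\int_0^\infty\lambda^x(\lambda^{-1}-\mathcal R)\,d\lambda,
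\qquad
xA^x=\frac{\sin\pi x}\pi\int_0^\infty\lambda^x\mathcal RA\mathcal R\,d\lambda .
\end{equation}
Each of the first three derivatives of $\mathcal R$ has the form
$\mathcal RA^{1/2}C'A^{1/2}\mathcal R$ with $C'$ uniformly bounded, which proves
the claim.

Positive maps preserve tameness, so
$Z_t=(\sigma\otimes\nu)^{-\eps/2}T(\rho_t^\theta)(\sigma\otimes\nu)^{-\eps/2}$ is
tame. In $\partial_t\Tr Z_t^q=q\Tr Z_t^{q-1}\partial_tZ_t$, split $Z_t^{q-1}$
into an integer and a fractional power and differentiate twice. H\"older's
inequality gives $|\partial_t^m\Tr Z_t^q|\le C\Tr Z_t^q$ for $m\le3$. Hence
\begin{equation}\label{taylor}
\log G(\rho_t)=\log G(\rho)+t^2Q_{\nu,N}+O(t^3),
\end{equation}
uniformly on $\mathcal C_M$. There is no linear term, because $N$ has zero
diagonal.

\textit{3) The coefficient.} Consider first the block matrix
$\bigl(\begin{smallmatrix}\rho&t\partial\rho\\t\bar\partial\rho&c\rho
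\end{smallmatrix}\bigr)$. Expand the resolvent in (\ref{power}) and rescale
$\lambda$ by the eigenvalue of $\rho$ standing in the middle of each product.
(For the lower block, substitute $\lambda\mapsto c\rho_k/\lambda$.) Up to order
$t^2$, the $\theta$-th power has upper right block $tF(c)$ and diagonal blocks
\[
X-\frac{t^2}\pi\int_0^\infty\frac{s_1\,UXU^*}{\lambda+c}\,d\lambda,\qquad
c^\theta X-\frac{t^2c^{\theta-1}}\pi\int_0^\infty\frac{s_2\,U^*XU}{\lambda+c}\,d\lambda .
\]
Apply $\hT$, multiply on both sides by $\mathrm{diag}(1,c^{-\eps/2})$, and take
$q^{-1}\Tr(\cdot)^q$. The diagonal blocks contribute the integral in
(\ref{hess}) to the coefficient of $t^2$. The off-diagonal blocks contribute
$\Gamma(c)$, by the divided difference formula for the second derivative of a
trace. So the coefficient is $H(c)$. The estimates of step 2 show that $H(c)$ is
bounded on $\mathcal C_M$ for each $c$.

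The linear term of $\rho_t$ is
$-t(\partial\rho\otimes\nu^{1/2}N\nu^{1/2}+\text{adjoint})$. Only the diagonal
blocks of the quadratic term matter, and they are
$t^2\nu_k(N^*N)_{kk}\,\partial\bar\partial\rho$. By homogeneity,
\[
Q_{\nu,N}=\sum_{\nu_k,\nu_l>0}\nu_l|N_{kl}|^2H(\nu_l/\nu_k)+H_0\Tr\nu N^*N,
\]
where $H_0$ depends only on $\rho$. If $\nu=I/3$ and $N$ is the cyclic shift of
$\mathbb C^3$, then $\rho_t$ is a direct sum of translates of $\rho/3$, and
$G(\rho_t)$ is constant. Therefore $H_0=-H(1)$.

Now take $N=b_1+b_2^\dagger$ for two new modes. Let $\nu$ be the product of
thermal states with Boltzmann ratios $c_1$ and $1/c_2$, truncated in photon number
and normalized. Only the ratios $\nu_l/\nu_k=c_1,c_2$ occur. As the truncation is
removed, their total weights tend to $m_1,m_2$, and $\Tr\nu N^*N\to m_1+m_2$.
Thus $Q_{\nu,N}\to Q(c_1,c_2)$ uniformly on $\mathcal C_M$.

\textit{4) The choice of densities.} Given $k$, choose $M$ with
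$\sup_{\mathcal C_M}\log G\ge\log\Lambda(\eta)-1/k$. Consider
$\log G(\rho^{[x]})-x^2$ on $\mathcal C_M\times\mathbb R$. Take a point within
$\delta\le1/k$ of the supremum, at which $x$ is an exact maximizer for the given
$\rho$. Then $x^2\le2/k$. The density $\tilde\rho=\rho^{[x]}$ satisfies
$\log G(\tilde\rho)\ge\log\Lambda(\eta)-2/k$ and $\mathcal D=x$, and it lies in
$\mathcal C_{M'}$ with $M'=e^5M$.

The perturbation $\tilde\rho_t$ is the $x$-dilate of an element of
$\mathcal C_M$. Hence $\log G(\tilde\rho_t)\le\log G(\tilde\rho)+\delta$, and
(\ref{taylor}) with $t=\delta^{1/3}$ gives
$Q_{\nu,N}\le C(M,\nu,N)\,\delta^{1/3}$. Enumerate the rational pairs
$(c_1,c_2)$. Choosing first the truncations and then $\delta$, we get
$Q(c_1,c_2)\le1/k$ at $\tilde\rho$ for the first $k$ pairs. $\square$

\section{A boundary value problem}

Put
\[
\chi(\lambda)=\alpha\lambda^{1-\eta}+\beta\lambda^\theta e^{i\pi\eps},\qquad
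\varphi(\lambda)=\arg\chi(\lambda)=\arg(1+\gamma\lambda^\kappa e^{i\pi\eps})\in(0,\pi\eps),
\]
\[
u(\zeta)=\exp\frac1\pi\int_0^\infty\varphi(\lambda)
\Bigl(\frac1{\lambda+1}-\frac1{\lambda+\zeta}\Bigr)d\lambda,\qquad
\tilde u(\zeta)=\zeta^{-\eps}u(\zeta).
\]
The function $\varphi$ is smooth and approaches its limits at $0$ and $\infty$ at
a power rate. So $u$ is continuous up to the cut, $u(1)=1$ and
$\arg u_+=\varphi$. Moreover $|u|$ is comparable with $|\zeta|^{\varphi(0)/\pi}$
near $0$ and with $|\zeta|^{\varphi(\infty)/\pi}$ near $\infty$. In particular,
\[
|u|\le C(1+|\zeta|^\eps),\qquad|\tilde u|\le C(1+|\zeta|^{-\eps}).
\]
The function
$\psi(\lambda)=\dfrac{\sin\pi\theta}{\sin\pi\eps}\dfrac{\chi(\lambda)}{u_+(\lambda)}$
is positive, and
\begin{equation}\label{imu}
\im u_+=s_1\beta/\psi,\qquad\im\tilde u_+=-s_2\alpha/\psi .
\end{equation}

\begin{lemma}\label{pick}
$\psi(\lambda)=\int_0^\infty\frac\lambda{\lambda+c}\,\psi_0(c)\,dc$ with
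$\psi_0>0$, and $1/\psi\le C(1+1/\lambda)$.
\end{lemma}

\textit{Proof.} The ratio $\chi(\lambda)/u(-\lambda)$ continues $\psi$ to the lower
half-plane. There the argument of $\lambda^\kappa e^{i\pi\eps}$ lies between
$\pi\eps$ and $\pi(1-2\eta)$, so $\chi$ has no zeros and $\arg\psi$ is a bounded
harmonic function. It vanishes on the positive axis. On the negative axis
$u(-\lambda)>0$, and $\arg\psi$ lies between $-\pi\eta$ and $-\pi(1-\eta)$. Hence
$\psi$ maps the lower half-plane into itself, and $\im\psi<0$ on the negative
axis. At each of the points $0,\infty$ it is comparable with a power of $\lambda$
whose exponent lies between $\eta$ and $1-\eta$. The Nevanlinna representation
gives the formula, and the same asymptotics give the bound. $\square$

For a regular density put $g=g_{ij}=(r-1)b_{ij}=[b,\omega]_{ij}/\omega_i$ and
$\langle\phi(r)\rangle=\sum_{ij}\omega_i|g|^2\phi(r)$. Define
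\begin{gather*}
J(\lambda)=\Bigl\langle\frac1{1+\lambda r}\Bigr\rangle
=\sum_{ij}\frac{|[b,\omega]_{ij}|^2}{\omega_i+\lambda\omega_j},\\
\cU(\zeta)=1+\beta\langle r^{-\eta}(h(\zeta r)-h(r))\rangle,\qquad
\cV(\zeta)=1+\alpha\langle\zeta^{1-\eta}h(\zeta r)-h(r)\rangle,\\
E=\tilde u\,\cV-u\,\cU .
\end{gather*}
The numbers $J(\lambda)$ are Fisher informations of $\omega$ with respect to
displacements, in the sense of the monotone metrics of \cite{Pe}. On the cut,
\begin{equation}\label{jumps}
\im\cU_+=-\beta\lambda^\eta\sin\pi\eta\;J,\qquad
\im\cV_+=\alpha\lambda^{1-\eta}\sin\pi\eta\;J .
\end{equation}

\begin{lemma}\label{key}
With a constant independent of the density,
\begin{equation}\label{apriori}
J(1)\le C,\qquad|\cU|\le C(1+|\zeta|^{\eta-1}),\qquad|\cV|\le C(1+|\zeta|^{1-\eta}).
\end{equation}
Furthermore $\mathcal D=-E'(1)$ and
\begin{equation}\label{Qlow}
Q(c_1,c_2)\ge\frac1\pi\int_0^\infty w\,\frac{\im E_+}\psi\,d\lambda,\qquad
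w(\lambda)=\frac{(c_2-c_1)\lambda}{(\lambda+1)(\lambda+c_1)(\lambda+c_2)} .
\end{equation}
\end{lemma}

\textit{Proof.} Put $\xi=\omega_i^{-\eta}\hT(UX)_{ij}$ and
$\xi'=\omega_i^{-\eta}\hT(XU)_{ij}$. By (\ref{ibp}),
\begin{gather*}
f(1)=g\,h(r),\qquad f(-\lambda\pm i0)=\xi'-\zeta^\theta\xi,\\
\omega_i^{-\eta}\hT(yX)_{ij}=(\alpha r^\eta-\beta)b_{ij}
=r^\eta b_{ij}+\beta gh(r)=b_{ij}+\alpha gh(r).
\end{gather*}
The commutation relation gives the sum rule
\begin{equation}\label{sumrule}
\sum_{ij}\omega_i(1-r)|b_{ij}|^2=1 .
\end{equation}

We first settle convergence. By regularity, $\hT(UX)$, $\hT(XU)$ and
$\hT(\partial X)$ have the form $\omega^{\eta/2}\Xi\,\omega^{\eta/2}$ with $\Xi$
bounded; for the first two, $\|\Xi\|=O((1+\lambda)^{-1})$. Thus each of $\xi$,
$\xi'$, $gh(r)$ has the form $r^{\eta/2}\Xi_{ij}$. We have
$\sum\omega_i(1+r)|\Xi_{ij}|^2\le2\|\Xi\|^2$ and
$\sum\omega_i(1+r)|b_{ij}|^2<\infty$. Also $|h(\zeta)|$ is comparable with
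$(1+|\zeta|)^{\eta-1}$ in $\Pi$. By the Cauchy-Schwarz inequality the series in
steps 1 and 2 converge absolutely.

\textit{1) Two Schwarz inequalities.} Since $\hT$ is completely positive and
$\hT X=\omega^\eta$, Bessel's inequality shows that the form
\[
\mathfrak d(V,V')=\Tr Y\hT(VXV'^*)-\sum_{ij}\omega_i^{1-\eta}\omega_j^{-\eta}\,
\hT(VX)_{ij}\overline{\hT(V'X)_{ij}}
\]
is positive semidefinite. From (\ref{ibp}),
\[
\mathfrak d(V,y)=\beta\sum_{ij}\omega_j^{-\eta}(\omega_i-\omega_j)\,
\hT(VX)_{ij}\,\bar b_{ij}.
\]
Thus $\mathfrak d(U,y)=-\beta\sum\omega_ir^{-\eta}\bar g\xi$ and, by
(\ref{sumrule}), $\mathfrak d(y,y)=\beta-\beta^2\langle r^{-\eta}h(r)\rangle$.
Positivity on $U-k_1y/\beta$, with $k_1$ real, reads
\begin{equation}\label{S1}
I_1\ge\sum_{ij}\omega_ir^{-\eta}\bigl(|\xi|^2-2k_1\re\bar g\xi+k_1^2h(r)|g|^2\bigr)
-k_1^2/\beta .
\end{equation}
In the same way, the form
\[
\mathfrak d'(V,V')=\Tr Y\hT(V'^*XV)-\sum_{ij}\omega_j^{1-\eta}\omega_i^{-\eta}\,
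\hT(XV)_{ij}\overline{\hT(XV')_{ij}}
\]
is positive semidefinite, with $\mathfrak d'(U,y)=-\alpha\sum\omega_i\bar g\xi'$
and $\mathfrak d'(y,y)=\alpha-\alpha^2\langle h(r)\rangle$. Hence
\begin{equation}\label{S2}
I_2\ge\sum_{ij}\omega_i\bigl(r^{1-\eta}|\xi'|^2-2k_2\re\bar g\xi'+k_2^2h(r)|g|^2\bigr)
-k_2^2/\alpha .
\end{equation}
Positivity on $y$ alone gives $\langle r^{-\eta}h(r)\rangle\le1/\beta$ and
$\langle h(r)\rangle\le1/\alpha$. These imply (\ref{apriori}), because
$|h(\zeta r)|\le Ch(r)(1+|\zeta|^{\eta-1})$.

\textit{2) The dilation.} Differentiating the norm and using (\ref{ibp}),
\[
\mathcal D=\theta+\re\Tr Y\hT(y\bar\partial X)
=\theta-1+\sum_{ij}\omega_i|b_{ij}|^2(\alpha r^\eta-\beta)(1-r^{1-\eta}).
\]
On the other hand,
\begin{align*}
\cU'(1)&=\beta\sum\omega_i|b_{ij}|^2\bigl(r^{1-\eta}-\eta-(1-\eta)r\bigr),\\
\cV'(1)&=\alpha\sum\omega_i|b_{ij}|^2\bigl(1-\eta+\eta r-r^\eta\bigr).
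\end{align*}
With (\ref{sumrule}) and $\alpha-\beta=1$ this gives
$\mathcal D=\eps+\cU'(1)-\cV'(1)=-E'(1)$.

\textit{3) Moving $\Gamma$ to the cut.} Note that
$w=\sum_km_k\bigl((\lambda+1)^{-1}-(\lambda+c_k)^{-1}\bigr)$. Therefore
\begin{equation}\label{Qsplit}
Q=\sum_km_k(\Gamma(c_k)-\Gamma(1))+\frac1\pi\int_0^\infty w\,(s_1I_1+s_2I_2)\,d\lambda .
\end{equation}
Fix $i,j$ and put
\begin{gather*}
f_0(\zeta)=u(\zeta)h(\zeta r),\qquad f_1(\zeta)=\tilde u(\zeta)\tilde h(\zeta r),\\
\phi(\zeta)=f_1(\zeta)\bigl(\bar gf(\zeta)+g\overline{f(\bar\zeta)}-|g|^2f_0(\zeta)\bigr).
\end{gather*}
Expanding $|f(c)-gf_0(c)|^2\ge0$ shows that the $(i,j)$ term of $\Gamma(c)$ is at
least $\omega_i\phi(c)$, with equality at $c=1$. By (\ref{cauchy}), the
contribution of this term to the first sum in (\ref{Qsplit}) is at least
$\pi^{-1}\omega_i\int w\im\phi_+\,d\lambda$.

In the second term of (\ref{Qsplit}) we use (\ref{S1}) and (\ref{S2}) with
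$k_1=-\beta/\psi$ and $k_2=-\alpha/\psi$. The sums over $i,j$ can be taken out of
the integral. Indeed, by (\ref{imu}) and Lemma~\ref{pick} the functions
$ws_k\bigl((1+\lambda)^{-1}+\psi^{-1}\bigr)^2$ are integrable.

\textit{4) Completing the square.} Let $\zeta=-\lambda+i0$, so that
$s_1=\im\zeta^\theta$ and $s_2=\im\zeta^{1-\theta}$. Terms with $g=0$ are
nonnegative and can be dropped. For $g\ne0$ define real numbers $x,x',x_0,x_0'$ by
\[
\re\bar g\xi=|g|^2x,\qquad\re\bar g\xi'=|g|^2x',\qquad f_0=x_0'-\zeta^\theta x_0 .
\]
Then $|\xi|^2\ge|g|^2x^2$ and $|\xi'|^2\ge|g|^2x'^2$, while
\[
\im f_0=-s_1x_0,\quad\im(\zeta^{1-\theta}f_0)=s_2x_0',\quad
\im u=-s_1k_1,\quad\im\tilde u=s_2k_2 .
\]
The identities $\zeta^\eta\tilde h+h=1=\tilde h+\zeta^{1-\eta}h$ give
\[
r^\eta\zeta^\theta f_1+f_0=u,\qquad f_1+r^{1-\eta}\zeta^{1-\theta}f_0=\tilde u .
\]
Taking imaginary parts, $\im(\zeta^\theta f_1)=s_1r^{-\eta}(x_0-k_1)$ and
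$\im f_1=s_2(k_2-r^{1-\eta}x_0')$. Hence
\[
|g|^{-2}\im\phi_+=s_1r^{-\eta}(k_1-x_0)(2x-x_0)+s_2(k_2-r^{1-\eta}x_0')(2x'-x_0').
\]
Add the $(i,j)$ terms of (\ref{S1}) and (\ref{S2}), multiplied by $s_1$ and $s_2$
and divided by $\omega_i|g|^2$. The total is at least
\[
s_1r^{-\eta}\bigl[(x-x_0)^2+k_1(k_1h(r)-x_0)\bigr]
+s_2\bigl[r^{1-\eta}(x'-x_0')^2+k_2(k_2h(r)-x_0')\bigr].
\]
After the two squares are discarded, what remains equals
\[
-\frac\beta\psi\im\bigl[u\,r^{-\eta}(h(\zeta r)-h(r))\bigr]
+\frac\alpha\psi\im\bigl[\tilde u\,(\zeta^{1-\eta}h(\zeta r)-h(r))\bigr].
\]
The constant terms of (\ref{S1}) and (\ref{S2}) contribute
$-s_1k_1^2/\beta-s_2k_2^2/\alpha=(\im\tilde u-\im u)/\psi$. Summing with the
weights $\omega_i|g|^2$ we obtain $\im E_+/\psi$. The bounds used for
(\ref{apriori}) justify summing under the integral, and (\ref{Qlow}) follows.
$\square$

\begin{lemma}\label{limit}
Along a subsequence of the sequence of Lemma \ref{seq}, for every $\lambda>0$,
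\[
J(\lambda)\to J_*(\lambda)=\frac{\sin\pi\eps}{\sin\pi\eta}\,
\frac{\lambda^\eps}{|u_+(\lambda)\chi(\lambda)|}.
\]
\end{lemma}

\textit{Proof.} The measures $\sum\omega_i|g|^2(1+r)^{-1}\delta_r$ have mass
$J(1)\le C$, so a subsequence converges weakly on the compact interval
$[0,\infty]$. The kernels defining $J,\cU,\cV$, multiplied by $1+r$, extend
continuously to $r=0$ and $r=\infty$. Hence $J,\cU,\cV$ converge locally
uniformly, the last two up to the cut away from 0. We denote the limits by the
same letters. They satisfy (\ref{jumps}) and (\ref{apriori}), so that
$|E|\le C(|\zeta|^{1-\eta}+|\zeta|^{\eta-1})$. Also $E(1)=0$, and $E'(1)=0$
because $\mathcal D\to0$.

Pass to the limit in (\ref{Qlow}) by dominated convergence, divide by $c_2-c_1$,
and let one of $c_1,c_2$ tend to 1. This gives
\[
\mathcal I(c):=\int\frac\lambda{\lambda+c}\,\frac{\im E_+}\psi\dP\le0
\qquad\text{for all }c>0 .
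\]
But Lemma~\ref{pick} and (\ref{cauchy}) show that
\[
\int_0^\infty\mathcal I(c)\psi_0(c)\,dc=\int\im E_+\dP=\pi E'(1)=0 .
\]
Since $\psi_0>0$, the continuous function $\mathcal I$ vanishes identically. By
uniqueness of the Stieltjes transform $\im E_+=0$, and (\ref{cauchy}) gives $E=0$.
That is, $\cV=\zeta^\eps\cU$.

The two relations (\ref{jumps}) now determine $\cU_+$:
\[
\cU_+=\frac{\sin\pi\eta}{\sin\pi\eps}\,\lambda^{-\eps}\,\bar\chi\,J .
\]
Since $\arg u_+=\arg\chi$, the function $u\,\cU$ is real on the cut. By
(\ref{cauchy}) it is equal to its value 1 at $\zeta=1$. Hence $J=J_*$. $\square$

\section{The conditional entropy}

The next lemma is a version of the conditional isoperimetric inequality. We follow
the method of \cite{KS,DT}, but apply Stam's inequality to each $J(\lambda)$
separately.

\begin{lemma}\label{ent}
Let $\omega$ be a faithful state of $RB$ with all moments of $b^\dagger b$
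finite. Then
\[
S(B|R)_\omega\ge-\int\log J(\lambda)\dP .
\]
\end{lemma}

\textit{Proof.} We have $J(\lambda)=\mathfrak j(\omega,[b,\omega])$, where
\[
\mathfrak j(\omega,A)=\sup_V\{2\re\Tr V^*A-\Tr\omega(VV^*+\lambda V^*V)\}
\]
is jointly convex and unitarily invariant. Mixing $\omega$ with a small multiple
of $I\otimes\tau$, and using convexity of $J$ and continuity of the entropy at
bounded energy, we may assume that $\omega\ge cI\otimes\tau$.

Let $\omega_t$ be the average of the displaced states $\omega_y$ with the weight
$t^{-1}e^{-|y|^2/t}$, and let $J_t$ be its Fisher information. The operator
$[b,\omega_t]$ is the average of $[b,\omega_y]$. Integrating by parts, it is also
the average of $-y\omega_y/t$. Combine the two representations with weights $x$
and $1-x$. Convexity gives $J_t\le x^2J+(1-x)^2/(t(1+\lambda))$, and the best $x$
yields
\begin{equation}\label{stam}
J_t^{-1}\ge J^{-1}+t(1+\lambda).
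\end{equation}

Since $\omega_t$ dominates a multiple of a thermal state,
$0\le-\log\omega_t\le C(1+b^\dagger b)$, which justifies the following
differentiation. By Klein's inequality and
$\dot\omega_t=-[b^\dagger,[b,\omega_t]]$, the upper right derivative of
$S(\omega_t)$ is at most
\[
-\Tr\dot\omega_t\log\omega_t=\sum_{ij}|b_{ij}|^2(\omega_i-\omega_j)
(\log\omega_i-\log\omega_j)=\int_0^\infty\frac{J_t(\lambda)}{1+\lambda}\,d\lambda .
\]
Here the eigenvalues and the matrix elements refer to $\omega_t$. The marginal on
$R$ is constant, so integration with the help of (\ref{stam}) gives
\[
S(B|R)_\omega\ge S(B|R)_{\omega_t}-\int\log\bigl(1+t(1+\lambda)J(\lambda)\bigr)\dP .
\]

For $t>1$ the state $\omega_t$ is obtained by a heterodyne measurement of $B$,
followed by preparation of a displaced thermal state with mean photon number
$t-1$. By concavity of the conditional entropy, $S(B|R)_{\omega_t}$ is at least
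the entropy of this thermal state, which is $\log t+1+o(1)$. Let $t\to\infty$ and
use $\int\log(1+\lambda)\dP=1$. $\square$

\textit{End of the proof of Proposition \ref{main}.} Regard (\ref{ell}) as a
function $\ell(\eta)$ of $\eta\in[0,\theta]$, with $\theta,\alpha,\beta$ fixed. It
is continuous, $\ell(\theta)=0$, and for $0<\eta<\theta$
\[
\ell'(\eta)=\log\frac{\sin\pi\eta}{\sin\pi\eps}
+\int\Bigl(\log|\alpha+\beta\lambda^\kappa e^{i\pi\eps}|
-\frac{\varphi(\lambda)}\pi\log\lambda\Bigr)\dP .
\]
The function $\log u(\zeta)\log\zeta$ has a double zero at $\zeta=1$. By
(\ref{cauchy}),
\[
\int\bigl(\pi\log|u_+|+\varphi\log\lambda\bigr)\dP=0 .
\]
Since also $\int\log\lambda\dP=0$, we obtain
\[
\ell'(\eta)=-\int\log J_*(\lambda)\dP .
\]

Take the subsequence of Lemma~\ref{limit}. By (\ref{apriori}),
$J(\lambda)\le C\max(1,1/\lambda)$ along it. Lemma~\ref{ent} and Fatou's lemma
give $\liminf S(B|R)_\omega\ge\ell'(\eta)$. Then (\ref{subgr}) implies
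\[
\log\Lambda(\eta+x)\ge\log\Lambda(\eta)+x\,\ell'(\eta),\qquad0<\eta<\eta+x<\theta .
\]
Summing over finer and finer partitions, we see that $\log\Lambda-\ell$ is
nondecreasing on $(0,\theta)$.

Its limit as $\eta\to\theta$ is at most 0, because $\Lambda\le1$ and
$\ell(\theta)=0$. Its limit as $\eta\to0$ is at least 0. Indeed, for a reference
$M_n$ we have $\|Z\|_{(\infty,q)}\ge n^{-\eta}\|Z\|_\infty$, so that
$\liminf_{\eta\to0}\Lambda(\eta)\ge\Lambda(0)$, and $\Lambda(0)=e^{\ell(0)}$ by
Case~1. Therefore $\log\Lambda=\ell$ on the whole interval. $\square$

\end{document}
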